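\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mn}[2]{\|#1\|_{{\mathcal M}_{#2}}}

\begin{document}

\title[Resolvent Estimates on Products of Spheres]
{Products of Spheres with Optimal Exponents in Uniform Resolvent and
Spectral Cluster Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Resolvent estimates, spectral clusters, product manifolds, decoupling}
\subjclass[2020]{58J50, 35P15, 42B15}

\begin{abstract}
Dos Santos Ferreira, Kenig and Salo asked how small $|\mu|$ may be if the
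resolvents $(\Delta+(\la+i\mu)^2)^{-1}$ on a compact manifold of dimension $d$
are to be uniformly bounded from $L^{2d/(d+2)}$ to $L^{2d/(d-2)}$. We answer
this, up to the endpoint, for every product of $r\ge2$ round spheres of
dimension at least two and arbitrary radii: the threshold is
$|\mu|=\la^{-1/(d-r+1)}$. Flat factors are also allowed. To our knowledge,
these are the first compact manifolds for which a nonzero optimal exponent has
been determined. We also obtain essentially sharp $L^q$ bounds for spectral
clusters of polynomially small width. The main tool is a transference
inequality which reduces $L^{q'}\to L^q$ multiplier bounds on the product to
bounds on a flat torus of dimension $r$.
\end{abstract}

\maketitle

\section{Introduction}

Uniform resolvent estimates are Sobolev inequalities for the Helmholtz operator
whose constants do not depend on the spectral parameter. On a compact
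Riemannian manifold $M$ of dimension $d\ge3$, with Laplace--Beltrami operator
$\Delta$, they read
\begin{equation}\label{res}
\|u\|_{L^{\frac{2d}{d-2}}(M)}\le
C\,\bigl\|(\Delta+(\la+i\mu)^2)u\bigr\|_{L^{\frac{2d}{d+2}}(M)},\qquad \la\ge1.
\end{equation}
On $\R^d$ this holds for all real $\mu$, by a theorem of Kenig, Ruiz and Sogge
\cite{KRS}. On a compact manifold one has to stay away from the eigenvalues.
Following work of Shen \cite{Shen} on the torus, Dos Santos Ferreira, Kenig and
Salo \cite{DKS} proved that \eqref{res} always holds for $|\mu|\ge c$, for any
fixed $c>0$, and they asked how far this region can be enlarged. On the scale
of powers of $\la$, the problem is to find
\begin{equation}\label{beta}
\beta(M)=\sup\bigl\{\beta\ge0:\ \eqref{res}\text{ holds uniformly for }
|\mu|\ge\la^{-\beta}\bigr\}\in[0,1].
\end{equation}

Bourgain, Shao, Sogge and Yao \cite{BSSY} showed that the answer depends on the
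geometry. They proved that $\beta(M)=0$ for spheres and Zoll manifolds, that
there is a logarithmic gain under nonpositive curvature, and that
$\beta(\T^d)>0$. Hickman \cite{Hickman} used the decoupling theorem of Bourgain
and Demeter \cite{BD} to obtain $\beta(\T^d)>1/3$. The conjectured value for the
torus is $1$, which would imply the discrete restriction conjecture for the
sphere. We know of no manifold for which $\beta(M)$ has been computed and is
positive.

We shall compute it for
\begin{equation}\label{M}
M=S^{n_1}\times\cdots\times S^{n_s}\times F,\qquad s\ge1,\quad n_j\ge2,
\end{equation}
where $S^{n_j}$ is a round sphere of arbitrary radius $a_j$, and $F$ is an
arbitrary flat torus, possibly a point. We write
$$d=\dim M,\qquad r=s+\dim F,\qquad m=d-r=\sum_j (n_j-1).$$
Thus $r$ is the rank of $M$, and we always assume that $r\ge2$. The upper bounds
require that
\begin{equation}\label{H}
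s\ge2\qquad\text{or}\qquad m(r-2)\ge r.
\end{equation}
This excludes only $S^n\times S^1$, $S^2\times\T^k$ and $S^3\times\T^2$.

Our main theorem is the following.

\begin{theorem}\label{mainthm}
Let $M$ be as in \eqref{M} and \eqref{H}. Then
$$\beta(M)=\frac1{d-r+1}.$$
More precisely, for every $\e>0$ the estimate \eqref{res} holds uniformly for
\begin{equation}\label{region}
|\mu|\ge\la^{-\frac1{d-r+1}+\e}.
\end{equation}
In the other direction, with or without \eqref{H}, there is an arithmetic
progression of $\la\to\infty$ along which
\begin{equation}\label{lower}
\bigl\|(\Delta+(\la+i\mu)^2)^{-1}\bigr\|_{L^{\frac{2d}{d+2}}\to L^{\frac{2d}{d-2}}}
\gtrsim\bigl(\la\,\mu^{d-r+1}\bigr)^{-1/d},\qquad C\la^{-1}\le\mu\le1.
\end{equation}
\end{theorem}

For example, $\beta(S^2\times S^2)=1/3$ and $\beta(S^3\times S^3)=1/5$. The
answer does not depend on the radii or on the flat factor. We do not decide
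whether $\e=0$ is allowed in \eqref{region}.

Our second theorem concerns spectral clusters. Let
$$\Pi_{\la,\delta}=\1_{[\la-\delta,\la+\delta]}(\sqrt{-\Delta}),\qquad
\sigma=\tfrac12-\tfrac1q,\qquad q_c=\tfrac{2(d+1)}{d-1}.$$
Sogge \cite{Sogge88} proved that on every compact manifold
\begin{equation}\label{univ}
\|\Pi_{\la,1}\|^2_{L^2\to L^q}\lesssim\la^{2d\sigma-1},\qquad q\ge q_c,
\end{equation}
with the bound $\la^{(d-1)\sigma}$ when $2\le q\le q_c$. For polynomially small
$\delta$, sharp results are scarce; see the survey \cite{Germain}, and
\cite{GM} for tori. On general product manifolds, Canzani and Galkowski
\cite{CG} obtained logarithmic gains for $q>q_c$. Huang, Sogge and Taylor
\cite{HST} proved essentially optimal bounds for $\delta=\la^{-1}$ on products
of two unit spheres, and on longer products when $q$ is large. At the exponent
in \eqref{res}, adding these bounds over a wider window loses a power of $\la$.

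\begin{theorem}\label{clusterthm}
Let $M$ be as in \eqref{M}. Then, for every $\e>0$,
\begin{equation}\label{cluster}
\|\Pi_{\la,\delta}\|^2_{L^2\to L^q}\lesssim
\delta\la^{2d\sigma-1}+\la^{\e}\,\la^{(d-r)\sigma}(\la\delta)^{(r-1)\sigma}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $2\le q\le q_c$ and $\la^{-1}\le\delta\le1$;
\item[(b)] $q_c\le q\le\frac{2d}{d-2}$, $\la^{-\frac1{d-r+1}}\le\delta\le1$,
and \eqref{H} holds.
\end{itemize}
For $\delta\ge C\la^{-1}$ this is optimal, apart from the factor $\la^\e$.
\end{theorem}

When $q=\frac{2d}{d-2}$ the two terms balance at $\delta=\la^{-1/(d-r+1)}$.
The first comes from concentration at a point and the second from concentration
on a closed geodesic.

The joint spectrum of the factors of $M$ lies in a shifted lattice in $\R^r$.
This has been used to relate estimates on $M$ to lattice points and exponential
sums, for instance in \cite{HST} and \cite{YZ}; see also \cite{HS} for Zoll
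manifolds. The difficulty for us is that decoupling applies on the torus and
not on $M$. Proposition~\ref{transprop} overcomes this. It bounds an arbitrary
multiplier on $M$ by the norms of pieces of the same multiplier on the torus,
weighted according to their distance from the conjugate locus.

We prove this transference inequality in \S2, and the positive part of
Theorem~\ref{mainthm} in \S3. Theorem~\ref{clusterthm} and the lower bounds are
proved in \S4, and \S5 treats the products excluded by \eqref{H}.

Constants may depend on $M$ and $q$, and we normalize all volumes of compact
spaces to be one. We write $A\lessapprox B$ if $A\le C_\e\la^\e B$ for all
$\e>0$. An error is \emph{negligible} if its total contribution is
$O(\la^{-L})$ for every $L$. The phrase ``negligible unless $A\lessapprox B$''
means that the region $A>\la^\e B$ is negligible for each $\e>0$.

\section{Transference to a flat torus}

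Let $\nu_j=(n_j-1)/2$ and $F=\R^{r-s}/\Gamma_F$, and put
$$\Gamma=2\pi a_1\Z\times\cdots\times2\pi a_s\Z\times\Gamma_F,\qquad
\T=\R^r/\Gamma.$$
Let $\Gamma^*$ be the lattice of frequencies of $\T$, and set
$$\xi^0=(\nu_1/a_1,\dots,\nu_s/a_s,0),\qquad \Lambda=\xi^0+\Gamma^*.$$
A product of spherical harmonics of degrees $k_1,\dots,k_s$ and a character
$e^{i\xi_F\cdot y}$ of $F$ will be said to have frequency
\begin{equation}\label{freq}
\xi=\bigl((k_1+\nu_1)/a_1,\dots,(k_s+\nu_s)/a_s,\ \xi_F\bigr)\in\Lambda .
\end{equation}
It is an eigenfunction, with eigenvalue $|\xi|$, of
$$P=\sqrt{-\Delta+|\xi^0|^2}.$$

A rapidly decreasing function $b$ on $\Lambda$ defines two operators. The first,
$b_M$, multiplies functions of frequency $\xi$ on $M$ by $b(\xi)$. The second,
$b_\T$, is convolution on $\T$ with
$$\check b(\theta)=\sum_{\xi\in\Lambda}b(\xi)e^{i(\xi-\xi^0)\cdot\theta}.$$
Let $\mn{b}{q}$ be the norm of $b_\T:L^{q'}(\T)\to L^q(\T)$. It is unchanged
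when $b$ is translated by an element of $\Gamma^*$, and by interpolation
\begin{equation}\label{interp}
\mn bq\le(\sup|b|)^{1-2\sigma}(\sup|\check b|)^{2\sigma}.
\end{equation}

We decompose $b$ twice. Fix $\psi\in C_0^\infty((1/4,1))$ with
$\sum_{N=1,2,4,\dots}\psi(t/N)=1$ for $t\ge1/2$. For dyadic
$N=(N_1,\dots,N_s)$, $N_j\ge1$, let
$$b_N=b\,\psi_N,\qquad \psi_N(\xi)=\prod_{j\le s}\psi(a_j\xi_j/N_j).$$
Next, for dyadic $\ell_j\in[N_j^{-1},1]$, let
$$E_{\ell_j}=\{t\in\R/2\pi\Z:\ \ell_j/2\le\dist(t,\pi\Z)\le2\ell_j\},$$
where the lower bound is omitted if $\ell_j=N_j^{-1}$. Take a $\pi$-periodic
partition of unity $\{\chi_{\ell_j}\}$ supported in these sets, with
$|\partial^a\chi_{\ell_j}|\lesssim\ell_j^{-a}$. Put
$\chi_\ell(\theta)=\prod_{j\le s}\chi_{\ell_j}(\theta_j/a_j)$, and let
$b_{N,\ell}$ be the multiplier whose kernel on $\T$ is $\chi_\ell\,\check b_N$.
Thus $b_N=\sum_\ell b_{N,\ell}$ and
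\begin{equation}\label{conv}
b_{N,\ell}(\xi)=\sum_\eta\hat\chi_\ell(\eta)\,b_N(\xi-\eta),\qquad
|\hat\chi_\ell(\eta)|\lesssim_L\prod_{j\le s}\ell_j(1+\ell_j|\eta_j|)^{-L},
\end{equation}
where $\eta$ runs over the elements of $\Gamma^*$ with $\eta_F=0$.

\begin{proposition}\label{transprop}
For $2\le q\le\infty$ and finitely supported $b$,
\begin{equation}\label{trans}
\|b_M\|_{L^{q'}(M)\to L^q(M)}\lesssim
\sum_{N,\ell}\ \prod_{j\le s}\Bigl(\frac{N_j}{\ell_j}\Bigr)^{(n_j-1)\sigma}
\mn{b_{N,\ell}}q .
\end{equation}
\end{proposition}

This will follow from a lemma about a single unit sphere $S^n$. In it, $N$ and
$\ell$ are scalars, $\nu=(n-1)/2$, and $H_k$ is the projection onto spherical
harmonics of degree $k$. We fix a real $\tilde\psi\in C_0^\infty((0,\infty))$
equal to one on the support of $\psi$.

\begin{lemma}\label{beamlemma}
Let $n\ge2$, $N^{-1}\le\ell\le1$, $J=[-\ell/8,\ell/8]$ and $I=E_\ell+J$. There
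is a finite sum
$$W(\omega,\theta,x)=\sum_{k\ge0}e^{ik\theta}W_k(\omega,x),\qquad
\omega\in SO(n+1),\ \ x\in S^n,$$
in which $W_k(\omega,\cdot)$ is a spherical harmonic of degree $k$, with the
following properties. If $Wf(\omega,\theta)=\int W(\omega,\theta,x)f(x)\,dx$,
then for every $\theta$
\begin{equation}\label{W2}
\int Wf(\omega,\theta)\,\overline{Wg(\omega,\theta)}\,d\omega
=\sum_k\tilde\psi\bigl(\tfrac{k+\nu}N\bigr)^2\langle H_kf,g\rangle .
\end{equation}
Also, for all $x,y\in S^n$,
\begin{equation}\label{W1}
\int\|W(\omega,\cdot,x)\|_{L^1(I)}\,\|W(\omega,\cdot,y)\|_{L^1(J)}\,d\omega
\lesssim\ell\,(N/\ell)^{\nu}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{transprop}]
Let $\tilde\psi_N$ be defined like $\psi_N$, so that
$b_M=\sum_{N,\ell}(\tilde\psi_N^2b_{N,\ell})_M$. Fix $N$ and $\ell$. Let
$\mathbf W$ be the tensor product of the operators given by the lemma, in the
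variables $\theta_j/a_j$, with the identity on $F$. It maps functions on $M$ to
functions on $G\times\T$, where $G=\prod SO(n_j+1)$. By the form of $W$, we have
$\mathbf Wc_Mf(\omega,\cdot)=c_\T\mathbf Wf(\omega,\cdot)$ for every
multiplier $c$.

Let $\mathbf I,\mathbf J\subset\T$ be the products of the corresponding sets
$I$, respectively $J$, with $F$. Averaging \eqref{W2} over
$\theta\in\mathbf J$ gives
$$\langle(\tilde\psi_N^2b_{N,\ell})_Mf,g\rangle=
\frac1{|\mathbf J|}\int_G\bigl\langle(b_{N,\ell})_\T\mathbf Wf(\omega,\cdot),\,
\1_{\mathbf J}\mathbf Wg(\omega,\cdot)\bigr\rangle\,d\omega .$$
The kernel of $(b_{N,\ell})_\T$ vanishes outside the support of $\chi_\ell$, so
we may replace $\mathbf Wf$ here by $\1_{\mathbf I}\mathbf Wf$. The expression
is therefore at most $\mn{b_{N,\ell}}q\,B_{q'}(f,g)$ in absolute value, where
$$B_p(f,g)=\frac1{|\mathbf J|}\int_G
\|\mathbf Wf(\omega,\cdot)\|_{L^p(\mathbf I)}\,
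\|\mathbf Wg(\omega,\cdot)\|_{L^p(\mathbf J)}\,d\omega .$$
Since $|\mathbf I|\approx|\mathbf J|\approx\prod\ell_j$, the Cauchy--Schwarz
inequality and \eqref{W2} give
$$B_2(f,g)\lesssim\|f\|_2\|g\|_2,$$
while \eqref{W1} gives
$$B_1(f,g)\lesssim\prod_j(N_j/\ell_j)^{\nu_j}\,\|f\|_1\|g\|_1 .$$
Now $B_p(f,g)$ is the norm in $L^1(G;L^p(\mathbf I\times\mathbf J))$ of
$|\mathbf J|^{-1}\mathbf Wf(\omega,\theta)\,\mathbf Wg(\omega,\theta')$, which
is bilinear in $(f,g)$. Bilinear complex interpolation
\cite[Theorems 4.4.1 and 5.1.2]{BL}, with $1/q'=(1-2\sigma)/2+2\sigma$, yields
$$B_{q'}(f,g)\lesssim\prod_j(N_j/\ell_j)^{2\nu_j\sigma}\,\|f\|_{q'}\|g\|_{q'},$$
and \eqref{trans} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{beamlemma}]
We use zonal harmonics whose pole has been moved a distance $\ell$ into the
complex sphere. These are spherical versions of the complex source beams of
Deschamps \cite{Deschamps}.

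Let $Z_k(x\cdot y)$ be the kernel of $H_k$, so that $Z_k(1)$ is its rank. Since
$Z_k=\frac{k+\nu}\nu C^\nu_k$, classical formulae for the Gegenbauer polynomials
\cite[Chapter IV]{Szego} give
\begin{equation}\label{poisson}
\sum_{k\ge0}Z_k(\cos\zeta)z^k=
\frac{1-z^2}{(1-ze^{-i\zeta})^{\nu+1}(1-ze^{i\zeta})^{\nu+1}},\qquad
|z|<e^{-|\operatorname{Im}\zeta|},
\end{equation}
and
$$w(k):=e^{-2k\ell}\,\frac{Z_k(\cosh2\ell)}{Z_k(1)}
=c_n\int_{-1}^1\Bigl(1-\tfrac12(1-t)(1-e^{-4\ell})\Bigr)^k(1-t^2)^{\nu-1}dt .$$
The base of the $k$-th power is $e^{-v(t)}$ with $v(t)\approx\ell(1-t)$. Hence,
for real $k>0$,
\begin{equation}\label{w}
w(k)\approx(1+k\ell)^{-\nu},\qquad|w^{(a)}(k)|\lesssim_ak^{-a}w(k).
\end{equation}

Let $c(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$, for complex $\theta$ too,
and define
$$W_k(\omega,x)=\tilde\psi\bigl(\tfrac{k+\nu}N\bigr)\,w(k)^{-1/2}e^{-k\ell}\,
Z_k\bigl(\omega^{-1}x\cdot c(-i\ell)\bigr).$$
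By analytic continuation, $Z_k(x\cdot c(-i\ell))$ is a spherical harmonic of
degree $k$ whose squared $L^2$ norm is
$Z_k(c(-i\ell)\cdot c(i\ell))=Z_k(\cosh2\ell)$. The spaces of spherical
harmonics are inequivalent irreducible representations of $SO(n+1)$, so
\eqref{W2} is Schur's orthogonality relation.

In proving \eqref{W1} we may assume that $N$ is large, since otherwise $W=O(1)$
and $\ell\approx1$. We first estimate $W$ pointwise when $\omega$ is the
identity. The number $x\cdot c(-i\ell)=x_1\cosh\ell-ix_2\sinh\ell$ lies in the
filled ellipse with semiaxes $\cosh\ell$ and $\sinh\ell$. It therefore equals
$\cos\zeta$, where $\zeta=X+iY$, $0\le Y\le\ell$, and
\begin{equation}\label{XY}
x_1=\cos X\,\frac{\cosh Y}{\cosh\ell},\qquad x_2=\sin X\,\frac{\sinh Y}{\sinh\ell}.
\end{equation}
Measuring angles modulo $2\pi$, set
$$R=1+N\bigl(\ell-Y+|\theta-X|\bigr),\qquad\Theta=1+|\theta|/\ell .$$
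Let $\mathcal P(\theta)$ be the function \eqref{poisson} at
$z=e^{i\theta-\ell-1/N}$. Its factors satisfy
$$|1-ze^{-i\zeta}|\approx\frac RN,\qquad
|1-ze^{i\zeta}|\approx\ell+|\theta+X|\gtrsim\max\Bigl(\ell,\frac R{N\Theta}\Bigr),
\qquad|1-z^2|\lesssim\ell\,\Theta .$$
Also $N^{-a}|\partial_\theta^a(1-z^2)|\lesssim\ell R^{1-a}$ for $a\ge1$, because
$R\lesssim N$ and $N^{-1}\le\ell$. By the Leibniz rule,
$$|N^{-L}\partial_\theta^L\mathcal P|\lesssim_L
\ell^{-\nu}N^{\nu+1}R^{-L}\,\Theta^{L+1}.$$
The function $W$ is the convolution in $\theta$ of
$(iN)^{-L}\partial^L_\theta\mathcal P$ with
$$\sum_k\tilde\psi\bigl(\tfrac{k+\nu}N\bigr)w(k)^{-1/2}(k/N)^{-L}e^{k/N}e^{ikt},$$
which by \eqref{w} is $O\bigl((N\ell)^{\nu/2}N(1+N|t|)^{-L'}\bigr)$ for every
$L'$. Translating $\theta$ by $t$ changes $R$ and $\Theta$ by a factor of at
most $1+N|t|$. We conclude that
\begin{equation}\label{Wpt}
|W(\mathrm{id},\theta,x)|\lesssim_L(N\ell)^{\nu/2}(N/\ell)^\nu\,NR^{-L},
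\qquad|\theta|\le3\ell .
\end{equation}

For such $\theta$ we have $|X|\lesssim\ell R$ and $\ell-Y\le R/N$. So, by
\eqref{XY},
$$1-x\cdot c(X)\lesssim(\ell-Y)(\ell+|X|^2/\ell)\lesssim R^3h^2,\qquad
h:=(\ell/N)^{1/2}.$$
Since $|\theta-X|\le R/N\le Rh$, it follows that
$\dist(x,c(\theta))\lesssim R^{3/2}h$. We also have $\int NR^{-2}d\theta\lesssim1$.
The part of $I$ near $\pi$ is covered by the symmetries
$W(\omega,\theta+\pi,x)=W(\omega,\theta,-x)$ and $c(\theta+\pi)=-c(\theta)$.
Hence \eqref{Wpt} implies, for every $L$,
\begin{equation}\label{WL1}
\|W(\omega,\cdot,x)\|_{L^1(I)}\lesssim_L(N\ell)^{\nu/2}(N/\ell)^\nu
\bigl(1+h^{-1}\dist(\omega^{-1}x,c(I))\bigr)^{-L},
\end{equation}
and likewise for $J$.

Finally, we claim that for $K\ge1$
\begin{equation}\label{meas}
\bigl|\{\omega:\ \dist(\omega^{-1}x,c(I))\le Kh,\ \
\dist(\omega^{-1}y,c(J))\le Kh\}\bigr|\lesssim K^{2n-1}\ell N^{-2\nu}.
\end{equation}
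As $h\le\ell$, the second condition has probability $O(K^n\ell h^{n-1})$. It
suffices to show that, given $y'=\omega^{-1}y$ satisfying it, the first has
probability $O((Kh/\ell)^{n-1})$. This is trivial if $Kh\ge\ell/100$, and in
particular if $\ell=N^{-1}$. Otherwise the points of $c(I)$ are at distance at
least $\ell/4$ from $\pm c(J)$, so the set is empty unless
$\dist(x,\pm y)\ge\ell/8$. In that case $\omega^{-1}x$ is uniformly distributed
on a geodesic sphere about $y'$, which is a round $(n-1)$-sphere of radius
$\gtrsim\ell$. The first condition confines it to the $2Kh$-neighborhood of a
fixed great circle through $y'$, that is, to two caps of radius $O(Kh)$. This
proves \eqref{meas}.

Summing over dyadic $K$, we see from \eqref{WL1} and \eqref{meas} that the left
side of \eqref{W1} is bounded by a multiple of
$(N\ell)^\nu(N/\ell)^{2\nu}\,\ell N^{-2\nu}=\ell(N/\ell)^\nu$.
\end{proof}

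\section{Proof of the resolvent improvements}

In this section $q=\frac{2d}{d-2}$, so that $\sigma=1/d$, unless we say
otherwise. We put $\beta_0=1/(m+1)$. Condition \eqref{H} forces $m\ge2$, and
hence $\beta_0\le1/3$. The main estimate concerns the part of the wave group
with times comparable to $T$.

\begin{proposition}\label{mainprop}
Assume \eqref{H}. Let $\varphi$ range over a bounded subset of $\mathcal S(\R)$,
with $\hat\varphi$ supported in $\{1/2\le|t|\le2\}$. Then
\begin{equation}\label{key}
\|\varphi(T(P-\la))\|_{L^{q'}\to L^q}\lessapprox
\bigl(\la^m(\la/T)^{r-1}\bigr)^{1/d},\qquad1\le T\le\la^{\beta_0}.
\end{equation}
\end{proposition}

We first show that this gives \eqref{res} in the region \eqref{region}. By
\cite{DKS} and complex conjugation we may assume that $\la$ is large and
$0<\mu\le1$. Then $\Delta+(\la+i\mu)^2=(\la'+i\mu')^2-P^2$ with
$\la'\approx\la$ and $\mu'\approx\mu$. It is thus enough to bound
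$$\mathcal R_\mu=\bigl((\la+i\mu)^2-P^2\bigr)^{-1}
=\frac1{i(\la+i\mu)}\int_0^\infty e^{i\la t-\mu t}\cos(tP)\,dt$$
for $\la^{-\beta_0+\e}\lesssim\mu\lesssim1$. As in \cite{BSSY}, we split the
integral. Write $1=\rho_0(t)+\sum_{T=1,2,4,\dots}\rho(t/T)$ for $t\ge0$, where
$\rho\in C_0^\infty((1/2,2))$ and $\rho_0$ has compact support. Correspondingly,
$\mathcal R_\mu=\mathcal R^0_\mu+\sum_T\mathcal R^T_\mu$.

For the local term we have
$$i(\la+i\mu)\mathcal R_\mu^0-i(\la+i)\mathcal R_1
=\int_0^\infty\bigl(\rho_0(t)e^{-\mu t}-e^{-t}\bigr)e^{i\la t}\cos(tP)\,dt .$$
The function in parentheses vanishes at $t=0$. After two integrations by parts,
the right side is a function of $P$ bounded by $C(1+|P-\la|)^{-2}$. Its
$L^{q'}\to L^q$ norm is $O(\la)$, by \eqref{univ} where $P\le2\la$ and by the
Sobolev embedding $H^1\subset L^q$ where $P>2\la$. Since $\mathcal R_1$ is
uniformly bounded by \cite{DKS}, so is $\mathcal R^0_\mu$.

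The other terms are
$$\mathcal R^T_\mu=\frac T{2i(\la+i\mu)}
\bigl[\varphi(T(P-\la))+\varphi(-T(P+\la))\bigr],\qquad
\varphi(x)=\int\rho(t)e^{-\mu Tt-itx}dt .$$
Every Schwartz seminorm of $\varphi$ is $O((1+\mu T)^{-L})$. By \eqref{univ},
the terms involving $P+\la$ are negligible. So is the sum over
$T>\la^{\beta_0-\e/2}$, where $\mu T\gtrsim\la^{\e/2}$. By \eqref{key}, what
remains has norm
\begin{equation}\label{sumT}
\lessapprox\sum_{T\le\la^{\beta_0-\e/2}}\frac T\la
\bigl(\la^m(\la/T)^{r-1}\bigr)^{1/d}
=\sum_{T\le\la^{\beta_0-\e/2}}\Bigl(\frac{T^{m+1}}\la\Bigr)^{1/d}
\lesssim\la^{-\e/(2d)} .
\end{equation}
This proves the positive part of Theorem~\ref{mainthm}.

\medskip

We now prepare for the proof of Proposition~\ref{mainprop}. Fix
$\kappa\in C_0^\infty((1/2,2))$, nonnegative and equal to one near $1$. Up to a
negligible error, $\varphi(T(P-\la))=b_M$, where
\begin{equation}\label{b}
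b(\xi)=\varphi(T(|\xi|-\la))\,\kappa(|\xi|/\la),\qquad\xi\in\R^r .
\end{equation}
Only $N_j\lesssim\la$ occur in \eqref{trans}, so that sum has
$O((\log\la)^{2s})$ terms. Fix one of them and set
\begin{equation}\label{tau}
\tau_j=\ell_j\la/N_j,\qquad\tau=\min(1,\tau_1,\dots,\tau_s),\qquad
\tau^*=\max_j\tau_j .
\end{equation}
Here $\tau_j$ is the time that a geodesic with these frequencies needs to travel
a distance $\ell_j$ in the $j$-th factor. Note that $\tau_j\gtrsim\la^{-1}$ and
$N_j/\ell_j=\la/\tau_j$. By Proposition~\ref{transprop}, \eqref{key} follows
once we show that
\begin{equation}\label{Phi}
\Phi:=(\la/T)^{-(r-1)}\ \mn{b_{N,\ell}}q^{\,d}\ \prod_{j\le s}\tau_j^{-(n_j-1)}
\lessapprox1 .
\end{equation}

We need three lemmas. The first rests on measuring the coordinate slices of a
thin annulus after a dyadic decomposition in one coordinate, as in
\cite[\S2]{HST}.

\begin{lemma}\label{slicelemma}
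Let $b$ be as in \eqref{b}, with any $\varphi\in\mathcal S(\R)$ and $T\ge1$, and
suppose that $|c|\le|b|$. Then
\begin{equation}\label{sup}
\sup|c_{N,\ell}|\lesssim\tau .
\end{equation}
Moreover, $c_{N,\ell}(\xi)$ is negligible unless
\begin{equation}\label{supp}
\bigl||\xi|-\la\bigr|\lessapprox\tau^{-1}\quad\text{and}\quad
\dist(\xi,\operatorname{supp}c)\lessapprox(\la/\tau)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{conv}, $c_{N,\ell}=O(1)$. On the support of $b_N$ we have
$\partial|\xi|/\partial\xi_j\approx N_j/\la$. So the sum of $|b_N|$ along any
lattice line in the $j$-th direction is $O(1+\la/(TN_j))=O(\la/N_j)$. Summing
first in $\eta_j$ in \eqref{conv} gives $|c_{N,\ell}|\lesssim\tau_j$, which
proves \eqref{sup}.

The terms of \eqref{conv} are negligible unless
$||\xi-\eta|-\la|\lessapprox1$ and $|\eta_j|\lessapprox\ell_j^{-1}$ for each
$j$. Since $\ell_j^{-1}\le N_j$, we then have
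$\eta_j^2+N_j|\eta_j|\lessapprox N_j/\ell_j\le\la/\tau$. Thus
$|\eta|^2\lessapprox\la/\tau$ and
$\bigl||\xi|^2-|\xi-\eta|^2\bigr|\lessapprox\la/\tau$, which gives \eqref{supp}.
\end{proof}

The second is the decoupling theorem, stated for multipliers.

\begin{lemma}\label{declemma}
Let $2\le p\le\frac{2(r+1)}{r-1}$, $\la^{-1}\le\alpha\lesssim1$ and $H\ge1$. Let
$e$ run over an $\alpha$-separated set of unit vectors in $\R^r$, and let $c^e$
be supported where $||\xi|-\la|\le H\la\alpha^2$ and $|\xi-\la e|\le H\la\alpha$.
Then, with $C$ depending only on $r$,
$$\Bigl\|\sum_ec^e\Bigr\|_{\mathcal M_p}\lessapprox H^C\max_e\mn{c^e}p .$$
\end{lemma}

\begin{proof}
If $H\alpha\gtrsim1$, use the triangle inequality. Otherwise $c^e$ is supported
in a box $B_e$ centered at $\la e$, with one side $O(H^2\la\alpha^2)$ in the
direction $e$ and the other sides $O(H\la\alpha)$. The theorem of Bourgain and
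Demeter \cite[Theorem 1.1]{BD}, applied to $O(H^C)$ separated subfamilies, gives
\begin{equation}\label{dec}
\Bigl\|\sum_ef_e\Bigr\|_{L^p}\lessapprox
H^C\Bigl(\sum_e\|f_e\|_{L^p}^2\Bigr)^{1/2}
\end{equation}
for functions on $\R^r$ with $\hat f_e$ supported in $2B_e$. The same follows on
$\T$ for exponential sums with frequencies in $\Lambda\cap2B_e$, by multiplying
them by a Schwartz function with arbitrarily small Fourier support.

Let $\pi^e$ be a bump function adapted to $2B_e$ and equal to one on $B_e$. The
operators $\pi^e_\T$ are uniformly bounded on $L^p$, so the dual of \eqref{dec}
gives $(\sum_e\|\pi^e_\T f\|_{p'}^2)^{1/2}\lessapprox H^C\|f\|_{p'}$. Now apply
\eqref{dec} to $f_e=c^e_\T\pi^e_\T f$.
\end{proof}

The third describes Euclidean kernels. For $c\in\mathcal S(\R^r)$ put
$\mathcal K[c](y)=\int c(\xi)e^{iy\cdot\xi}d\xi$. By Poisson summation,
\begin{equation}\label{PS}
|\check c(\theta)|\lesssim\sum_{\gamma\in\Gamma}|\mathcal K[c](\theta+\gamma)| .
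\end{equation}

\begin{lemma}\label{kerlemma}
Let $\varphi$ be as in Proposition~\ref{mainprop}, $1\le T\le\la^{1/2}$ and
$T^{-1}\le\alpha\lesssim1$. Let $\Omega_e(\xi/|\xi|)$ be a bump function adapted
to the cap of radius $O(\alpha)$ about a unit vector $e$. Then
\begin{equation}\label{ker}
|\mathcal K[b_N\Omega_e](y)|\lesssim T^{-1}(\la/T)^{\frac{r-1}2},
\end{equation}
and this kernel is negligible unless $|y|\lessapprox T$ and
$\dist(y,\R e)\lessapprox\alpha T$.
\end{lemma}

\begin{proof}
Multiplication by $\psi_N$ convolves the kernel with a measure of mass $O(1)$
that decays rapidly outside the unit ball. As $\alpha T\ge1$, it suffices to
treat $\mathcal K[b\Omega_e]$. This equals
$$\frac1{2\pi T}\iint\hat\varphi(t/T)\,e^{-it\la}e^{i(y\cdot\xi+t|\xi|)}\,
\kappa(|\xi|/\la)\,\Omega_e(\xi/|\xi|)\,d\xi\,dt .$$
The $\xi$-gradient of the phase is $y+t\xi/|\xi|$, and the amplitude is smooth
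at scale $\la\alpha\ge\la^{1/2}$. Integration by parts in $\xi$ shows that the
regions $|y|\le T/4$ and $|y+te|\ge C\alpha T$ are negligible. For $|y|\ge T/4$,
use polar coordinates $\xi=\varrho\,e'$ in the original integral. By stationary
phase, the integral over the sphere is $O((\la T)^{-(r-1)/2})$, uniformly in
$\alpha$. The radial integral contributes $O(\la^{r-1}/T)$, and \eqref{ker}
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
We prove \eqref{Phi} in two steps.

\medskip
\noindent\emph{Step 1: decoupling.} This step uses only $T\le\la^{1/2}$, and not
\eqref{H}. Let
$$\alpha=\max\bigl(T^{-1},(\la\tau)^{-1/2}\bigr)\lesssim1,$$
and let $\{\Omega_e\}$ be a partition of unity on the unit sphere at scale
$\alpha$. Then $b_{N,\ell}=\sum_e(b\Omega_e)_{N,\ell}$. Since
$\tau^{-1}\le\la\alpha^2$, \eqref{supp} allows us to apply Lemma~\ref{declemma}
with $H$ an arbitrarily small power of $\la$. The exponent $q$ is admissible
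because $d\ge r+1$.

Each summand is $O(\tau)$ by \eqref{sup}. The tube in Lemma~\ref{kerlemma}
contains $\lessapprox T(\alpha T)^{r-1}$ points of $\theta+\Gamma$. So, by
\eqref{PS} and \eqref{ker}, the kernel of each summand on $\T$ is
$\lessapprox(\la/T)^{\frac{r-1}2}(\alpha T)^{r-1}$. Now \eqref{interp} gives
$$\mn{b_{N,\ell}}q^{\,d}\lessapprox
\tau^{d-2}(\la/T)^{r-1}\max\Bigl(1,\frac{T^2}{\la\tau}\Bigr)^{r-1}.$$
We have $\prod_j\tau_j^{-(n_j-1)}\le\tau^{1-m}/\tau^*$ and
$\tau^{r-1}\le\tau\le\tau^*$. Since $d=m+r$, we obtain
\begin{equation}\label{step1}
\Phi\lessapprox\frac{\max(\tau,T^2/\la)^{r-1}}{\tau^*}
\le1+\frac{(T^2/\la)^{r-1}}{\tau^*}.
\end{equation}

The inequality $m(r-2)\ge r$ is the same as $(m-1)(r-1)\ge m+1$. If it holds and
$T\le\la^{\beta_0}$, then $(T^2/\la)^{r-1}\le\la^{-1}\lesssim\tau^*$, and
\eqref{Phi} follows. In view of \eqref{H}, \eqref{step1} and $T^3\le\la$, we
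are left with the case
\begin{equation}\label{case2}
s\ge2,\qquad\tau^*\le(T^2/\la)^{r-1}\le T^{-(r-1)} .
\end{equation}

\medskip
\noindent\emph{Step 2: simultaneous focusing in two factors.} Assume
\eqref{case2}, and order the spheres so that $\tau=\tau_1$. Write
$\xi=(\xi',\xi'')$ and $y=(y',y'')$ with $\xi',y'\in\R^2$, and let
$N'=\max(N_1,N_2)$. The cutoffs $\chi_{\ell_j}$ with $j\ge3$ have uniformly
summable Fourier coefficients, so they may be discarded when we bound
$\mn{b_{N,\ell}}q$. The product of the other two can be written as
$$\sum_{\gamma\in\Gamma'}\chi^0(y'-\gamma),\qquad
\Gamma'=\pi a_1\Z\times\pi a_2\Z,$$
where $\chi^0$ is a bump function adapted to the box $|y_1|\lesssim\ell_1$,
$|y_2|\lesssim\ell_2$. We therefore have to estimate $\sum_\gamma c_\gamma$,
where $c_\gamma\in\mathcal S(\R^r)$ is defined by
$$\mathcal K[c_\gamma](y)=\chi^0(y'-\gamma)\,\mathcal K[b_N](y).$$

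Each $\xi'$-derivative of $b_N$ costs a factor $O(1+TN'/\la)$. Hence the terms
are negligible unless
\begin{equation}\label{gamma}
|\gamma|\lessapprox1+TN'/\la\lesssim T .
\end{equation}
Every nonzero $\gamma$ is a multiple of a primitive vector of $\Gamma'$. For
dyadic $Q\gtrsim1$, let $\Gamma_Q$ consist of those $\gamma$ satisfying
\eqref{gamma} for which this primitive vector has length in $[Q,2Q)$, and put
$c^Q=\sum_{\gamma\in\Gamma_Q}c_\gamma$. The set $\Gamma_Q$ lies on $O(Q^2)$
lines through the origin. They make angles $\gtrsim Q^{-2}$ with one another,
and each contains $\lessapprox T/Q$ points of $\Gamma_Q$. If $\Gamma_Q$ is
nonempty, then \eqref{gamma}, \eqref{case2} and $T^3\le\la$ give
\begin{equation}\label{Q}
Q^3\lessapprox N',\qquad Q\tau^*\lessapprox1 .
\end{equation}

We claim that
\begin{equation}\label{cQ}
\sup|\check c^{\,Q}|\lessapprox Q\,T^{r-2}(\la/T)^{\frac{r-1}2},\qquad
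\sup|c^Q|\lessapprox\tau/Q .
\end{equation}
For the first bound, use \eqref{PS} and Lemma~\ref{kerlemma} with
$\alpha\approx1$. There are $\lessapprox QT$ relevant choices for the first two
coordinates of a point of $\theta+\Gamma$, and $\lessapprox T^{r-2}$ for the
others.

For the second, we have
$$c_\gamma(\xi)=(2\pi)^{-2}\int_{\R^2}A(\eta)e^{i(\eta-\xi')\cdot\gamma}d\eta,
\qquad A(\eta)=b_N(\eta,\xi'')\,\widehat{\chi^0}(\xi'-\eta).$$
Integrating first in $\eta_1$, as in the proof of Lemma~\ref{slicelemma}, we
find
\begin{equation}\label{A}
\int|A(\eta)|\,d\eta\lesssim\frac{\ell_1\la}{TN_1}=\frac\tau T .
\end{equation}
Use polar coordinates $\eta=\varrho(\cos\vartheta,\sin\vartheta)$, in which
$\varrho\approx N'$ on the support of $A$. The factor $b(\eta,\xi'')$ does not
depend on $\vartheta$. On the other factors of $A$, the derivative
$\partial_{\eta_j}$ costs $O(\ell_j)$, because $N_j^{-1}\le\ell_j$. So each
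application of
$\partial_\vartheta=\eta_1\partial_{\eta_2}-\eta_2\partial_{\eta_1}$ costs a
factor
$$O(N_1\ell_2+N_2\ell_1)=O(N_1N_2\tau^*/\la)=O(N'\tau^*).$$
The phase is $\varrho|\gamma|\cos(\vartheta-\vartheta_\gamma)$, where
$\vartheta_\gamma$ is the argument of $\gamma$. Integrating by parts in
$\vartheta$, we may, with a negligible error, insert a smooth cutoff to
$$|\sin(\vartheta-\vartheta_\gamma)|\lessapprox
(N'|\gamma|)^{-1/2}+\tau^*/|\gamma| .$$
By \eqref{Q} and $|\gamma|\ge Q$, the right side is $\lessapprox Q^{-2}$. A
given $\vartheta$ therefore satisfies this condition for $\lessapprox1$ of the
lines, and so for $\lessapprox T/Q$ elements of $\Gamma_Q$. Summing in $\gamma$
under the integral sign and using \eqref{A}, we get the second bound in
\eqref{cQ}. The single term $\gamma=0$ obeys \eqref{cQ} with $Q=1$, by
\eqref{A} and Lemma~\ref{kerlemma}.

There are $O(\log\la)$ values of $Q$. By \eqref{interp}, \eqref{cQ} and
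$\prod_j\tau_j^{-(n_j-1)}\le\tau^{-m}$,
$$\Phi\lessapprox\max_Q\ \tau^{-m}(\tau/Q)^{d-2}Q^2T^{2(r-2)}
=\max_Q\ (\tau T^2)^{r-2}Q^{4-d}.$$
Here $d\ge4$, since $s\ge2$. If $r\ge3$ then $\tau T^2\le1$ by \eqref{case2},
and if $r=2$ this factor is absent. Thus \eqref{Phi} holds in all cases.
\end{proof}

\section{Spectral cluster estimates and lower bounds}

We first prove \eqref{cluster}, for which we may take $\la$ large. The
eigenvalues of $P$ and $\sqrt{-\Delta}$ near $\la$ differ by $O(\la^{-1})$. So,
if $\varphi\ge0$ and $\varphi\ge1$ on a sufficiently large fixed interval about
the origin, then
\begin{equation}\label{TT}
\|\Pi_{\la,\delta}\|^2_{L^2\to L^q}\le
\|\varphi((P-\la)/\delta)\|_{L^{q'}\to L^q},\qquad\la^{-1}\le\delta\le1 .
\end{equation}

In case (a), take $\varphi\in C^\infty_0(\R)$ and let $b$ be as in \eqref{b}
with $T=\delta^{-1}$. Put $p=\frac{2(r+1)}{r-1}$ and
$\alpha=(\delta/\la)^{1/2}$. The part of the support of $b_N$ in a sector of
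angle $\alpha$ contains $O((\la\delta)^{(r-1)/2})$ points of $\Lambda$. Hence
\eqref{conv}, Lemma~\ref{declemma} and \eqref{interp} give the toral estimate
(cf.\ \cite{BD}, \cite{Hickman})
$$\mn{b_{N,\ell}}p\lesssim\mn{b_N}p\lessapprox(\la\delta)^{\frac{r-1}{r+1}} .$$
Interpolation with the $L^2$ bound \eqref{sup} yields
$$\mn{b_{N,\ell}}q\lessapprox\tau^{1-(r+1)\sigma}(\la\delta)^{(r-1)\sigma}.$$
The weight in \eqref{trans} is at most $(\la/\tau)^{m\sigma}$. The total power
of $\tau\le1$ is therefore $1-(d+1)\sigma$, which is nonnegative for $q\le q_c$.
This proves (a).

In case (b), take $\varphi\in\mathcal S(\R)$ with $\hat\varphi$ supported in
$[-1/2,1/2]$. A dyadic decomposition of the Fourier transform gives
$$\varphi((P-\la)/\delta)=\delta\,\varphi_0(P-\la)
+\sum_{1\le T\le1/\delta}\delta T\,\varphi_T(T(P-\la)),$$
where $\varphi_0$ and the $\varphi_T$ lie in a bounded subset of
$\mathcal S(\R)$, and each $\hat\varphi_T$ is supported in $\{1/2\le|t|\le2\}$.
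By \eqref{univ}, the first term has norm $O(\delta\la^{2d\sigma-1})$.
Interpolating \eqref{key} with the trivial $L^2$ bound, we see that the sum has
norm
$$\lessapprox\sum_{T\le1/\delta}\delta T\,\la^{m\sigma}(\la/T)^{(r-1)\sigma}
\lesssim\la^{m\sigma}(\la\delta)^{(r-1)\sigma},$$
since $(r-1)\sigma<1$. This proves (b).

\medskip

We turn to the lower bounds. The first term in \eqref{cluster} is needed on
every manifold, as one sees by subdividing a band of bounded width that
saturates \eqref{univ}; see \cite[\S2]{Germain}. For the second we combine the
toral Knapp example of \cite{GM} with highest weight spherical harmonics. Such
harmonics on products of spheres were also used by Zhang \cite{CZ} for lower
bounds on logarithmic windows.

\begin{proposition}\label{lowerprop}
Let $M$ be as in \eqref{M}, $\gamma_0=(a_1,\dots,a_s,0)$, and
$\la=(k+\sum_j\nu_j)/|\gamma_0|$, where $k$ is a large integer. Then, for
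$2\le q\le\infty$ and $C\la^{-1}\le\delta\le1$,
\begin{equation}\label{knapp}
\|\Pi_{\la,\delta}\|^2_{L^2\to L^q}\gtrsim\la^{m\sigma}(\la\delta)^{(r-1)\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
In the notation \eqref{freq}, the points of $\Lambda$ with $k_1+\dots+k_s=k$
form a translate of a fixed lattice of rank $r-1$. They lie in the hyperplane
$\xi\cdot\gamma_0=\la|\gamma_0|$, which is tangent to the sphere $|\xi|=\la$ at
$\xi_*=\la\gamma_0/|\gamma_0|$. Let $S$ be the set of these points with
$|\xi-\xi_*|\le\frac12(\la\delta)^{1/2}$. If $C$ is large, then
$\#S\approx(\la\delta)^{(r-1)/2}$. For $\xi\in S$ we have $k_j\approx\la$, and
the corresponding eigenvalue of $\sqrt{-\Delta}$ lies in
$[\la-\delta,\la+\delta]$.

Let $z_j$ be the function $x_1+ix_2$ on the $j$-th sphere, rescaled to radius
one, and let
$$f=\sum_{\xi\in S}z_1^{k_1}\cdots z_s^{k_s}\,e^{i\xi_F\cdot\theta_F},
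\qquad\theta_F\in F .$$
Then $\Pi_{\la,\delta}f=f$. Since $\|z_j^{k_j}\|_2^2\approx\la^{-\nu_j}$, we
have $\|f\|_2^2\approx\la^{-m/2}\,\#S$.

Write $z_j=|z_j|e^{i\theta_j/a_j}$. Consider the set where
$|z_j|\ge1-\la^{-1}$ for all $j$, and where $\theta=t\gamma_0+\theta^\perp$ with
$|t|\le1$, $\theta^\perp\perp\gamma_0$ and
$|\theta^\perp|\le(\la\delta)^{-1/2}$. Its measure is
$\approx\la^{-m/2}(\#S)^{-1}$. On it, each term of $f$ has modulus $\approx1$,
and $|(\xi-\xi_*)\cdot\theta|\le1/2$, so that $|f|\gtrsim\#S$. Therefore
$$\|f\|_q^2/\|f\|_2^2\gtrsim(\la^{m/2}\,\#S)^{2\sigma},$$
which is \eqref{knapp}.
\end{proof}

This completes the proof of Theorem~\ref{clusterthm}. To obtain \eqref{lower},
let $\mathcal R=(\Delta+(\la+i\mu)^2)^{-1}$ with $0<\mu\le1$, and let
$q=\frac{2d}{d-2}$. By the spectral theorem,
$\Pi_{\la,\mu}\le C\la\mu\,(-\operatorname{Im}\mathcal R)$ as quadratic forms.
Duality and \eqref{knapp} now give
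$$\|\mathcal R\|_{L^{q'}\to L^q}\gtrsim
(\la\mu)^{-1}\|\Pi_{\la,\mu}\|_{L^2\to L^q}^2
\gtrsim\la^{m/d}(\la\mu)^{\frac{r-1}d-1}=(\la\mu^{m+1})^{-1/d},$$
and Theorem~\ref{mainthm} is proved.

\section{Further results and remarks}

For the three families excluded by \eqref{H} we have not determined $\beta(M)$,
but the argument still gives a power improvement.

\begin{theorem}\label{excthm}
Let $M$ be as in \eqref{M}, with $s=1$ and $m(r-2)<r$. Then
$$\frac{r-1}{d+r-1}\le\beta(M)\le\frac1{d-r+1}.$$
\end{theorem}

\begin{proof}
The upper bound is \eqref{lower}. For the lower bound, recall that
\eqref{step1} holds for all $T\le\la^{1/2}$ without \eqref{H}, and that
$\tau^*\gtrsim\la^{-1}$. The term with index $T$ in \eqref{sumT} is therefore
replaced by
$$\Bigl(\frac{T^{m+1}}\la\Bigr)^{1/d}+
\Bigl(\frac{T^{d+r-1}}{\la^{r-1}}\Bigr)^{1/d}.$$
The number $\frac{r-1}{d+r-1}$ is less than $\frac12$, and our hypothesis says
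that it is less than $\frac1{m+1}$. The deduction of \eqref{res} in \S3 then
applies with this number in place of $\beta_0$.
\end{proof}

For instance, $\frac14\le\beta(S^2\times S^1)\le\frac12$. The loss comes from
pairs of points whose components in the single sphere are nearly equal or
antipodal. Step 2 of the proof of Proposition~\ref{mainprop} needed a second
sphere in order to restrict the directions of the geodesics joining such pairs.

\medskip

\noindent\textbf{Remark.} All of our upper bounds pass to manifolds covered by
$M$, such as products of real projective spaces and lens spaces, by lifting
functions to $M$. The formula $\beta=1/(d-r+1)$ fails in rank one, where all
geodesics refocus at the same time and $\beta=0$ by \cite{BSSY}. At the other
extreme, $r=d$, it gives the value conjectured for flat tori. It is natural to
ask whether it holds for every compact symmetric space of rank at least two.
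Our approach would require a version of Proposition~\ref{transprop} that is
uniform up to the walls of the Weyl chamber.

\end{document}
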